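\documentclass{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\Gt}{\Gamma_{\rm tot}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\proof}{\smallskip\noindent{\bf Proof}\ \ }
\newcommand{\qed}{\ \ \ $\blacklozenge$\medskip}

\begin{document}
\title{Nondegeneracy and enumeration of equilibria\\ in point vortex systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibria of $N$ point vortices on the sphere are the critical points of the logarithmic energy. We prove, for every $N\geq3$, that all of them are nondegenerate modulo rotations unless the circulations lie on an algebraic hypersurface. This hypersurface therefore contains every bifurcation. Away from it the number of complex equilibria is exactly $((N-3)!)^2\sum_{k=3}^N\binom Nk/(k-3)!$. The proof constructs all the solutions by adding weak vortices to a system of total circulation zero. A formula for the number of complex relative equilibria of $N$ vortices in the plane is also obtained. Identical vortices on the sphere serve as an example.
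\end{abstract}

\tableofcontents

\section{Introduction}

The local theory of Hamiltonian relative equilibria is divided in two by a nondegeneracy condition. Nondegenerate relative equilibria of systems with compact symmetry persist, as was shown by Montaldi~\cite{Mon} and by Lerman and Singer~\cite{LS}. Degenerate ones may bifurcate, and Chossat, Lewis, Ortega and Ratiu~\cite{CLOR} developed a reduction of the critical point equations that covers both cases. When the Hamiltonian may be perturbed freely, transversality shows that degeneracy is exceptional~\cite{PR}. In the classical problems of $N$ interacting particles it may not: there are only $N$ parameters, against about $2N$ equations, and Sard's theorem does not apply.

Whether degeneracy is nevertheless exceptional is a question that goes back to Smale's work on celestial mechanics~\cite{Sm71}; see also Palmore~\cite{Pal}. It is stronger than the generic form of his finiteness problem~\cite{Sm98}. For the planar Newtonian problem, generic nondegeneracy was proved for four bodies by Moeckel~\cite{Moe}, and Xia~\cite{Xia} obtained nondegeneracy on certain open sets of masses. The general case is recorded as open in~\cite{Yu}. Finiteness for five bodies was proved for generic masses in~\cite{AK} and has recently been announced for all positive masses~\cite{CT,LL,Tom}.

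For point vortices in the plane, O'Neil~\cite{ON} counted the equilibria, the translating configurations and the collinear relative equilibria for all $N$. In these cases the equations are holomorphic in the positions. The equations for general rotating configurations, and those for equilibria on the sphere~\cite{LMR}, couple the positions to their complex conjugates. Complete results for them have been obtained for few vortices, for instance four in the plane~\cite{HM} and up to six identical ones on the sphere~\cite{Arm}.

Our goal is to answer Smale's question, for every $N$, for vortex equilibria on the sphere. We show that the Hamiltonian is a Morse function modulo rotations for all circulations outside an algebraic hypersurface, and we count its complex critical points (Theorem~\ref{main}). We know of no earlier proof of generic nondegeneracy, for all $N$, in a classical particle problem with coupled equations.

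In Section~\ref{log} we write the Hamiltonian as the logarithm of a product of powers of cross ratios. Critical points of such functions are counted by an Euler characteristic, by the work of Varchenko~\cite{Var}, Orlik and Terao~\cite{OT}, Silvotti~\cite{Sil} and Huh~\cite{Huh}. That theory gives nondegeneracy when the exponents are independent and generic. Our $\binom N2$ exponents are the products $\Gamma_i\Gamma_j$ of $N$ circulations, so it gives only a count with multiplicities.

In Sections~\ref{pinned} and~\ref{weak} we show that all the multiplicities are one, by constructing as many nondegenerate solutions as the count allows. Adding one weak particle at a time is an old device~\cite{Xia}. It is the soft limit of~\cite{CHY}, and the existence of solutions that it misses is discussed in~\cite{Ago,CUZ}. Two further ideas are needed here. First, we work at total circulation zero, where the two coordinates of a weak vortex decouple to leading order. Second, we carry through the induction a family of constrained problems that accounts for all the missing solutions.

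Section~\ref{persistence} contains the consequences for persistence and bifurcation. In Section~\ref{plane} we compute the number of rotating relative equilibria in the plane, with multiplicities. Our proof of nondegeneracy does not extend to them, nor to the Newtonian problem. Finally, Section~\ref{example} treats identical vortices.

\section{Equilibria as critical points of a logarithmic function}
\label{log}

Let $N\geq3$ and let $M$ be the manifold of $N$--tuples of distinct points $x_i$ of the unit sphere. Given nonzero circulations $\Gamma=(\Gamma_1,\dots,\Gamma_N)$, weight the area form of the $i$th factor by $\Gamma_i$. The vortex Hamiltonian and the momentum map of the free $SO(3)$--action are
\[
h=-\frac1{4\pi}\sum_{i<j}\Gamma_i\Gamma_j\log|x_i-x_j|^2,\qquad \J=\sum_i\Gamma_ix_i .
\]
The relative equilibria with generator $\xi$ are the critical points of the augmented Hamiltonian $h-\J^\xi$, and the equilibria are those with $\xi=0$. An equilibrium is {\bfi nondegenerate} if it is a nondegenerate critical point of $h$ on $M/SO(3)$. We write $\Gt=\sum\Gamma_i$.

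Let $z_i\in\bP^1$ be the stereographic coordinate of $x_i$ and $w_i=-1/\bar z_i$ that of its antipode. Then $\frac14|x_i-x_j|^2$ equals the cross ratio
\[
\rho_{ij}=\frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_i)(z_j-w_j)} .
\]
We now let the $z_i$ and $w_i$ vary independently and set
\[
X=\{(z,w)\in(\bP^1)^{2N}\mid z_i\neq z_j,\ w_i\neq w_j\ (i\neq j),\ z_i\neq w_i\}/PGL_2(\bC).
\]
Note that $z_j=w_l$ is allowed for $j\neq l$. Fixing $z_1,z_2,z_3$ shows that $X$ is smooth of dimension $2N-3$. It contains $M/SO(3)$ as a closed totally real submanifold of real dimension $2N-3$. Up to an additive constant, $-4\pi h$ is the restriction of
\begin{equation}\label{Psi}
\begin{split}
\Psi=\sum_{i<j}\Gamma_i\Gamma_j\log\rho_{ij}
={}&\sum_{i<j}\Gamma_i\Gamma_j\log\big((z_i-z_j)(w_i-w_j)\big)\\
&-\sum_i\Gamma_i(\Gt-\Gamma_i)\log(z_i-w_i).
\end{split}
\end{equation}
The function $\Psi$ is multivalued, but $d\Psi$ is a regular one--form on $X$, defined also for complex $\Gamma$. Its zeroes are the {\bfi complex equilibria}. A point of $M/SO(3)$ is critical for $h$, or nondegenerate, exactly when it is so for $\Psi$.

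\begin{theorem}\label{main}
For every $N\geq3$ there is a nonzero real polynomial $\Delta_N$ such that, if $\Delta_N(\Gamma)\neq0$, there are exactly
\[
S_N=\big((N-3)!\big)^2\sum_{k=3}^N\binom Nk\frac1{(k-3)!}
\]
complex equilibria, and all of them are nondegenerate. In particular, for real $\Gamma$ with $\Delta_N(\Gamma)\neq 0$, $h$ is a Morse function on $M/SO(3)$ with at most $S_N$ critical points.
\end{theorem}

The first values are $S_3=1$, $S_4=5$, $S_5=62$ and $S_6=1374$. The proof will be completed in Section~\ref{weak}. We begin with the count with multiplicities. The following lemma is a form of the results of~\cite{Sil,Huh}.

\begin{lemma}\label{count}
Let $Y$ be a smooth variety of dimension $d$, let $\rho:Y\to(\bC^*)^k$ be a finite morphism, and let $\omega=\sum\alpha_e\,d\log\rho_e$ with $\alpha\in\bC^k$. The multiplicities of the isolated zeroes of $\omega$ add up to at most $(-1)^d\chi(Y)$. If the $\alpha_e$ are linearly independent over $\bQ$, then all the zeroes are isolated and equality holds.
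\end{lemma}

\proof Choose a smooth projective compactification of $Y$ whose boundary $D$ has simple normal crossings. The form $\omega$ is a section of $\Omega^1(\log D)$. Its residue along a component of $D$ is $\sum\alpha_e\,{\rm ord}\,\rho_e$, and these orders are not all zero because $\rho$ is proper.

If the $\alpha_e$ are independent, no residue vanishes, so the section has no zero on $D$. Its zero set is then compact in the affine variety $Y$, hence finite. The total multiplicity is the top Chern number of $\Omega^1(\log D)$, which equals $(-1)^d\chi(Y)$ by the logarithmic Gauss--Bonnet formula~\cite{Nor,Sil}. An arbitrary $\alpha$ is a limit of independent ones, and the multiplicity of an isolated zero is conserved under perturbation.\qed

We shall use freely that the Euler characteristic of complex varieties is additive over constructible partitions and can be computed by integrating over the fibers of a morphism. For instance, the space $M_{0,k}$ of $k\geq3$ distinct points of $\bP^1$ modulo $PGL_2(\bC)$ has $\chi=(-1)^{k-3}(k-3)!$.

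\begin{proposition}\label{euler}
The map $(\rho_{ij}):X\to(\bC^*)^{\binom N2}$ is finite, and $\chi(X)=-S_N$.
\end{proposition}

\proof The complement of the diagonal in $\bP^1\times\bP^1$ is the affine quadric $x\cdot x=1$ in $\bC^3$, on which $PGL_2(\bC)$ acts as $SO(3,\bC)$, and $\rho_{ij}=\frac12(1-x_i\cdot x_j)$. Thus $X$ is the quotient of an affine variety by a free action of $SO(3,\bC)$. All orbits are closed, so its coordinate ring is the ring of invariants. By the first fundamental theorem of invariant theory, this ring is generated by the $\rho_{ij}^{\pm1}$ and the determinants $\det(x_i,x_j,x_k)$. The squares of the latter are polynomials in the $\rho_{ij}$, which proves finiteness.

Project $X$ to $M_{0,N}$ by forgetting $w$. Inclusion and exclusion over the set of indices with $w_i=z_i$ gives, for the Euler characteristic of a fiber,
\[
\sum_{k=0}^N(-1)^k\binom Nk\prod_{j=k}^{N-1}(2-j)=(-1)^N\sum_{k=3}^N\binom Nk\frac{(N-3)!}{(k-3)!}.
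\]
Multiplication by $\chi(M_{0,N})$ yields $-S_N$.\qed

It therefore remains to find a single $\Gamma$ with $S_N$ nondegenerate complex equilibria.

\section{The pinned critical point equations}
\label{pinned}

We call $\Gamma\in\bC^N$ {\bfi admissible} if $\Gt=0$, no $\Gamma_j$ vanishes, and no sum $\Gamma_j+\Gamma_l$ vanishes. For such $\Gamma$ the coefficient of $\log(z_i-w_i)$ in~(\ref{Psi}) is $\Gamma_i^2$. The only term that couples the two coordinates of a weak vortex is then of second order in its circulation.

\subsection{Pinnings}

\begin{definition}
A {\bfi pin} is an ordered pair $(j,l)$ of distinct indices. A {\bfi pinning} is a set $P$ of pins with distinct first entries and distinct second entries. Let $X_P\subset X$ be the smooth subvariety on which $z_j=w_l$ for all $(j,l)\in P$, and set
\[
b(P)=(-1)^{\dim X_P}\chi(X_P),\qquad \dim X_P=2N-3-|P|.
\]
\end{definition}

Thus $b(\emptyset)=S_N$. Suppose that $N=n+1\geq4$ and that $P$ is a pinning of $N$ vortices. Let $P_0$ consist of the pins of $P$ that do not involve the index $N$. The {\bfi type} of $P$ is the number of the remaining pins. We attach to $P$ certain pinnings $Q\supset P_0$ of $n$ vortices, its {\bfi reductions}, with weights $\nu(Q)$. The pins in $Q\setminus P_0$ are called {\bfi new}.
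\begin{description}
\item[Type 0.] The reductions are $P_0$, with weight $(n-2)^2+(2n-2-|P_0|)$, and the pinnings with one new pin, with weight $1$.
\item[Type 1.] Say $z_N=w_l$. The reductions are $P_0$ and the pinnings with one new pin, of the form $(j,l)$. All have weight $n-2$. The case $w_N=z_j$ is obtained by exchanging $z$ and $w$.
\item[Type 2.] Say $z_N=w_l$ and $w_N=z_j$. The reductions are the pinnings $Q\supset P_0$ in which every new pin has second entry $l$ or first entry $j$. All have weight $1$.
\end{description}

\begin{lemma}\label{recursion}
$b(P)=\sum_Q\nu(Q)\,b(Q)$, where $Q$ runs over the reductions of $P$.
\end{lemma}

\proof Consider the map $X_P\to X_{P_0}$ that forgets the last vortex. In type 0, the fiber over a configuration with $s$ distinct points has Euler characteristic $(2-n)^2-(2-s)$. Here $s$ is $2n-|P_0|$ minus the number of divisors $X_{P_0\cup\{(j,l)\}}$ through the configuration. Integration gives the formula.

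In type 1, the image is the complement of the disjoint divisors $X_{P_0\cup\{(j,l)\}}$, with $l$ fixed, and each fiber is $\bP^1$ minus $n$ points. In type 2, the map is an isomorphism onto the complement of the divisors on which $w_l$ equals some $z_i$ or $z_j$ equals some $w_i$. The nonempty intersections of these divisors are the $X_Q$, and we apply inclusion and exclusion. In each case the signs are absorbed by the factors $(-1)^{\dim}$.\qed

\subsection{Regular critical points}

For a configuration $(z,w)$ and admissible $\Gamma$, put
\[
f(x)=\sum_j\frac{\Gamma_j}{x-z_j},\qquad g(x)=\sum_j\frac{\Gamma_j}{x-w_j}.
\]
Since $\Gt=0$, the forms $f\,dx$, $g\,dx$ and $(f+g)\,dx$ do not depend on the choice of affine coordinate on $\bP^1$. Each has two fewer zeroes than poles. When we speak of the zeroes of $f$, $g$ and $f+g$, we mean the zeroes of these forms. The $z_j$ and $w_j$ will be called the {\bfi marked points}.

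\begin{definition}
A critical point of $\Psi|_{X_P}$ is {\bfi regular} if it satisfies the following conditions:
\begin{description}
\item[(R1)] It is nondegenerate on $X_P$.
\item[(R2)] $z_j=w_l$ only if $(j,l)\in P$.
\item[(R3)] $\partial\Psi/\partial z_j\neq0$ for every $(j,l)\in P$.
\item[(R4)] The zeroes of $f$, $g$ and $f+g$ are simple, are distinct from one another, and are not marked points.
\end{description}
\end{definition}

The derivative in {\bf (R3)} is taken before the constraints are imposed. At a critical point it equals $-\partial\Psi/\partial w_l$, so regularity is symmetric in $z$ and $w$. At a regular point the three forms have $N-2$, $N-2$ and $2N-2-|P|$ zeroes, respectively.

\begin{proposition}\label{induction}
For every $N\geq3$ there is an admissible $\Gamma$ such that, for every pinning $P$, the function $\Psi|_{X_P}$ has at least $b(P)$ regular critical points.
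\end{proposition}

\noindent{\bf Proof for $N=3$}\ \ The six pins are the sides of the hexagon $z_1w_2z_3w_1z_2w_3$, and a pinning is a set of disjoint sides. Stratifying by coincidences gives $\chi(X_P)=\sum_{Q\supset P}\chi(M_{0,6-|Q|})$, where the terms are $-6,2,-1,1$ for $|Q|=0,1,2,3$. Hence $b(P)=1$ if $P$ is empty, consists of two opposite sides, or has three elements, and $b(P)=0$ otherwise.

In each of the three cases we give a critical point that depends rationally on $\Gamma$. Every requirement in {\bf (R1)}--{\bf (R4)} is Zariski open in the plane $\Gt=0$, so it suffices to check that each one holds somewhere.

Let $P=\emptyset$. The equation $\partial\Psi/\partial z_i=0$ reads
\[
\sum_{j\neq i}\frac{\Gamma_j}{z_i-z_j}+\frac{\Gamma_i}{z_i-w_i}=0 .
\]
It involves only $w_i$ among the $w$'s and has one simple solution. For $z=(0,1,\infty)$ we find
\[
w=(-\Gamma_1/\Gamma_2,\ -\Gamma_3/\Gamma_1,\ -\Gamma_2/\Gamma_3).
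\]
M\"obius invariance gives $\sum_i(z_i^k\partial_{z_i}\Psi+w_i^k\partial_{w_i}\Psi)=0$ for $k=0,1,2$, in any coordinate in which the six points are finite. The three $w$--derivatives are therefore invertible linear combinations of the three $z$--derivatives, and the point is a nondegenerate critical point. For $\Gamma=(1,2,-3)$ we have $w=(-\frac12,3,\frac23)$, and the zeroes of $f$ and $g$ are $\frac13$ and $-\frac53$. For $\Gamma=(1,1,-2)$, the zeroes of $f+g$ are the four roots of $(x-\frac12)^4=\frac9{16}$. A zero of $f+g$ is never marked, and it can be a zero of $f$ or $g$ only if these two have a common zero. Thus the point is generically regular.

Let $P=\{(1,2),(2,1)\}$. Take $z_1=w_2=0$, $z_2=w_1=\infty$, $z_3=1$ and $w_3=s$. Up to a constant, $\Psi=\Gamma_2\Gamma_3\log s+\Gamma_3^2\log(s-1)$, which has the nondegenerate critical point $s=-\Gamma_2/\Gamma_1$. The zeroes of $f$, $g$ and $f+g$ are $1/s$, $s^2$ and $\pm\sqrt s$, and $\partial\Psi/\partial z_1=-\Gamma_1\Gamma_3$. The other pin is treated by exchanging the indices $1$ and $2$.

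Let $P=\{(1,2),(2,3),(3,1)\}$. Then $X_P$ is the point $z=(0,1,\infty)$, $w=(\infty,0,1)$. The three zeroes are $-\Gamma_1/\Gamma_3$, $-\Gamma_2/\Gamma_1$ and $-\Gamma_3/\Gamma_2$, and $\partial\Psi/\partial z_1=-\Gamma_1\Gamma_2$. The other pins are treated by cyclic permutation.

All remaining pinnings with $b(P)=1$ are obtained by relabeling.\qed

\section{Addition of a weak vortex}
\label{weak}

In this section we prove Proposition~\ref{induction} by induction on $N$. The critical point equations will split into three groups, each of which is solved by the Implicit Function Theorem.

\begin{lemma}\label{three}
Let
\[
F=F_0(u_0)+\epsilon F_1(u_0,u_1)+\epsilon^2F_2(u_0,u_1,u_2,\epsilon)
\]
be holomorphic near $(u^*,0)$. Suppose that $u_0^*$, $u_1^*$ and $u_2^*$ are nondegenerate critical points of $F_0$, of $F_1(u_0^*,\cdot)$ and of $F_2(u_0^*,u_1^*,\cdot,0)$, respectively. Then $F$ has a nondegenerate critical point $u^*+O(\epsilon)$ for small $\epsilon\neq0$. Any of the three groups of variables may be absent.
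\end{lemma}

\proof The map $(\partial_{u_0}F,\ \epsilon^{-1}\partial_{u_1}F,\ \epsilon^{-2}\partial_{u_2}F)$ is holomorphic and vanishes at $(u^*,0)$. Its derivative in $u$ at that point is block triangular, with the three Hessians on the diagonal.\qed

Let $(\Gamma_1,\dots,\Gamma_n)$ satisfy Proposition~\ref{induction}, and write $\Psi_n$ for the corresponding function. Put $N=n+1$ and
\[
\Gamma^\epsilon=(\Gamma_1-\epsilon,\Gamma_2,\dots,\Gamma_n,\epsilon),
\]
which is admissible for small $\epsilon\neq0$. The function~(\ref{Psi}) for $\Gamma^\epsilon$ is
\begin{equation}\label{split}
\Psi=\Psi_n^\epsilon+\epsilon\sum_{i\leq n}\Gamma_i^\epsilon\big(\log(z_N-z_i)+\log(w_N-w_i)\big)+\epsilon^2\log(z_N-w_N).
\end{equation}
Here $\Psi_n^\epsilon$ collects the terms without the index $N$. It is polynomial in $\epsilon$, and $\Psi_n^0=\Psi_n$.

Fix a pinning $P$ of $N$ vortices, a reduction $Q$ of $P$, and a regular critical point $c$ of $\Psi_n|_{X_Q}$. We shall construct from these data $\nu(Q)$ regular critical points of $\Psi|_{X_P}$. Let $f_0$ and $g_0$ be the functions $f$ and $g$ of the configuration $c$, with local primitives $\phi$ and $\psi$. Choose an affine coordinate in which the marked points of $c$ and the zeroes of $f_0$, $g_0$ and $f_0+g_0$ are finite, and keep $z_1,z_2,z_3$ fixed.

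\medskip

\noindent{\bf Step 1.} We first choose coordinates for the vortices $1,\dots,n$. Let $u_0$ be coordinates on $X_Q$ near $c$. For each new pin $(j,l)$, open a gap by setting
\[
w_l=z_j+\epsilon t_{jl}.
\]
For $\epsilon\neq0$, the variables $u_0$ and $t_{jl}$ are coordinates on $X_{P_0}$. Since $\Psi_n^\epsilon$ has no singularity along $z_j=w_l$,
\[
\Psi_n^\epsilon=\Psi_n|_{X_Q}(u_0)+\epsilon\Big(k(u_0)+\sum\lambda_{jl}(u_0)\,t_{jl}\Big)+O(\epsilon^2),
\qquad\lambda_{jl}=\frac{\partial\Psi_n}{\partial w_l},
\]
for a holomorphic function $k$. By {\bf (R3)}, the $\lambda_{jl}$ do not vanish at $c$. We shall apply Lemma~\ref{three} with $F_0=\Psi_n|_{X_Q}$ and $u_0^*=c$, which is nondegenerate by {\bf (R1)}.

\medskip

\noindent{\bf Step 2.} We now place the weak vortex. In each case below, substitution in~(\ref{split}) gives a function of the form in Lemma~\ref{three}, after terms that depend only on $\epsilon$ have been dropped. The logarithms that are not displayed are holomorphic, by {\bf (R2)} and {\bf (R4)}. We write $F_1$ at $u_0=c$ and up to a constant, and we omit from $F_2$ the terms that do not involve $u_2$.

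\begin{description}
\item[(i)] {\em Type 0, no new pin, separate points.} Take $u_1=(z_N,w_N)$. Then
\[
F_1=\phi(z_N)+\psi(w_N).
\]
Placing $z_N$ at a zero of $f_0$ and $w_N$ at a zero of $g_0$ gives $(n-2)^2$ nondegenerate critical points.

\item[(ii)] {\em Type 0, no new pin, close points.} Put $w_N=z_N+\epsilon\tau$, and take $u_1=z_N$ and $u_2=\tau$. Then
\[
F_1=\phi(z_N)+\psi(z_N),\qquad F_2=g_0(z_N)\,\tau+\log\tau .
\]
Each of the $2n-2-|P_0|$ zeroes $p$ of $f_0+g_0$ gives one solution, with $z_N=p$ and $\tau=-1/g_0(p)=1/f_0(p)$.

\item[(iii)] {\em Type 0, one new pin $(j,l)$.} Write $t=t_{jl}$, and put
\[
z_N=z_j+\epsilon ty,\qquad w_N=z_j+\epsilon t(y+\epsilon\tau).
\]
With $u_1=(t,y)$ and $u_2=\tau$,
\begin{align*}
F_1&=\lambda_{jl}t+(\Gamma_j+\Gamma_l)\log t+\Gamma_j\log y+\Gamma_l\log(y-1),\\
F_2&=\frac{\Gamma_l}{y-1}\,\tau+\log\tau .
\end{align*}
There is one solution, with $t=-(\Gamma_j+\Gamma_l)/\lambda_{jl}$ and $y=y_*:=\Gamma_j/(\Gamma_j+\Gamma_l)$.

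\item[(iv)] {\em Type 1, with $z_N=w_l$.} If there is no new pin, take $u_1=w_N$ and $F_1=\psi(w_N)$. If $(j,l)$ is a new pin, take $u_1=(w_N,t_{jl})$ and
\[
F_1=\psi(w_N)+\lambda_{jl}t_{jl}+\Gamma_j\log t_{jl}.
\]
Either way there are $n-2$ solutions, one for each zero of $g_0$. The case $w_N=z_j$ is symmetric.

\item[(v)] {\em Type 2, with $z_N=w_l$ and $w_N=z_j$.} The variables $u_1$ are the gaps of the new pins, of which there are at most two, and
\[
F_1=\sum(\lambda t+\beta\log t).
\]
Here $\beta=\Gamma_{j'}$ for a new pin $(j',l)$ with $j'\neq j$, $\beta=\Gamma_{l'}$ for a new pin $(j,l')$ with $l'\neq l$, and $\beta=\Gamma_j+\Gamma_l$ for the new pin $(j,l)$. There is one solution, $t=-\beta/\lambda$.
\end{description}

Every function $\lambda t+\beta\log t$ with $\lambda\beta\neq0$ has exactly one critical point, which is nondegenerate, and $y_*$ is a nondegenerate critical point different from $0$ and $1$. Lemma~\ref{three} therefore gives $\nu(Q)$ critical points of $\Psi|_{X_P}$ satisfying {\bf (R1)}. They satisfy {\bf (R2)} because the limits of $t$ and $\tau$ are nonzero.

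The points obtained from different data have different limits as $\epsilon\to0$. Indeed, the limit determines $c$, the point $c$ determines $Q$ by {\bf (R2)}, and the limits of $(z_N,w_N)$ distinguish the solutions with the same $c$.

\medskip

\noindent{\bf Step 3.} It remains to verify {\bf (R3)} and {\bf (R4)}.

For $(j,l)\in P_0$, the point $z_N$ stays away from $z_j$, so $\partial\Psi/\partial z_j$ tends to its nonzero value at $c$. For a pin $(N,l)$,
\[
\frac1\epsilon\frac{\partial\Psi}{\partial z_N}=\sum_{i\leq n}\frac{\Gamma_i^\epsilon}{w_l-z_i}+\frac\epsilon{z_N-w_N}.
\]
If no new pin involves $w_l$, the right side tends to $f_0(w_l)$, which is nonzero by {\bf (R4)} for $c$. Otherwise the sum has exact order $1/\epsilon$, while the last term is bounded. A pin $(j,N)$ is treated symmetrically. This proves {\bf (R3)}.

Away from the limits of $z_N$ and $w_N$, the zeroes and marked points of the new configuration are small perturbations of those of $c$, and they remain distinct. Up to the exchange of $z$ and $w$, there are four possibilities at the limit $p$ of $z_N$. Write $\zeta=x-z_N$. The zeroes listed below are found by rescaling $\zeta$ by $\epsilon$ or $\epsilon^{1/2}$ and applying Rouch\'e's theorem. We use that all the coordinates of Steps 1 and 2 differ from their limits by $O(\epsilon)$.

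\begin{description}
\item[(a)] {\em $p$ is a zero of $f_0$.} Near $p$,
\[
f=f_0'(p)\zeta+\epsilon/\zeta+O(|\epsilon|+|\zeta|^2).
\]
Thus $f$ has two zeroes $\zeta\sim\pm(-\epsilon/f_0'(p))^{1/2}$, and $f+g$ has the zero $\zeta\sim-\epsilon/g_0(p)$.

\item[(b)] {\em $p$ is a zero of $f_0+g_0$.} Let $a=f_0(p)=-g_0(p)$, so that $w_N$ lies at $\zeta\sim\epsilon/a$. Then $f$ has the zero $\zeta\sim-\epsilon/a$ and $g$ has the zero $\zeta\sim2\epsilon/a$. The sum $f+g$ has the three zeroes
\[
\zeta\sim\frac\epsilon{2a},\qquad\zeta\sim\pm\left(\frac{-2\epsilon}{f_0'(p)+g_0'(p)}\right)^{1/2}.
\]

\item[(c)] {\em $z_N=w_l$, and no new pin involves $w_l$.} Then $f$ has the zero $\zeta\sim-\epsilon/f_0(p)$.

\item[(d)] {\em $p$ is the position of a new pin $(j,l)$.} Use the coordinate $y=(x-z_j)/(w_l-z_j)$. On bounded sets, the contributions of the first $n$ vortices to $f\,dx$ and $g\,dx$ are
\[
\Big(\frac{\Gamma_j^\epsilon}{y}+O(\epsilon)\Big)dy,\qquad\Big(\frac{\Gamma_l^\epsilon}{y-1}+O(\epsilon)\Big)dy .
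\]
The limiting forms have no finite zero, and their sum has the simple zero $y_*$. In case (iii), both $z_N$ and $w_N$ tend to $y_*$, and (b) applies in the coordinate $y$. In cases (iv) and (v), $f+g$ has a zero near $y_*$. Moreover, (c) applies in the coordinate $y$ at $y=1$ if $z_N=w_l$, and its mirror image applies at $y=0$ if $w_N=z_j$.
\end{description}

In each case the zeroes found differ from one another and from the marked points. We check that none has been missed. The form $(f_0+g_0)\,dx$ has $2n-2-|Q|$ zeroes, and (d) supplies one more for each new pin, which makes $2n-2-|P_0|$. Cases (a), (b) and (c) then add in total one zero to $f$, one to $g$, and $2$, $1$ or $0$ to $f+g$ according as $P$ has type $0$, $1$ or $2$. The totals are $N-2$, $N-2$ and $2N-2-|P|$, as they must be. Hence we have found all the zeroes, each is simple, and {\bf (R4)} holds.

\medskip

Only finitely many data $(P,Q,c)$ are used, so one small $\epsilon$ serves for all of them. We have constructed $\sum_Q\nu(Q)b(Q)$ regular critical points on each $X_P$. By Lemma~\ref{recursion}, this proves Proposition~\ref{induction}.\qed

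\noindent{\bf Proof of Theorem~\ref{main}}\ \ Apply Proposition~\ref{induction} with $P=\emptyset$. By the Implicit Function Theorem, there is a nonempty open subset of $\bC^N$ on which $\Psi$ has at least $S_N$ nondegenerate critical points. Remove from this set the countably many quadrics on which the $\Gamma_i\Gamma_j$ are dependent over $\bQ$. For the remaining $\Gamma$, Lemma~\ref{count} and Proposition~\ref{euler} show that there are no other critical points.

The set of $\Gamma$ with exactly $S_N$ critical points, all nondegenerate, is therefore Zariski dense. It is constructible by Chevalley's theorem, so it contains the complement of the zero set of a nonzero polynomial. Multiplying this polynomial by its conjugate gives $\Delta_N$.\qed

\begin{remark}
\normalfont
The circulations used in the construction are not all positive, and the solutions need not be real. Both features are harmless, because the conclusion is algebraic in $\Gamma$. It is essential, however, to find {\em all} the complex solutions. Nondegeneracy of the real equilibria on one open set of circulations would say nothing about the equilibria that are real elsewhere.\ \ \ $\blacklozenge$
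\end{remark}

\section{Persistence and bifurcation}
\label{persistence}

Let $\mathcal R$ be the set of real circulations, all nonzero, with $\Delta_N(\Gamma)\neq0$. It is open, dense and of full measure, and it has finitely many components.

\begin{corollary}
\begin{description}
\item[(i)] Over $\mathcal R$, the equilibria modulo $SO(3)$ form a finite covering, and their Morse indices are locally constant. In particular, every bifurcation of equilibria lies on the hypersurface $\Delta_N=0$.
\item[(ii)] If $\Gamma\in\mathcal R$ is positive, the number of equilibria modulo $SO(3)$ lies between $(N-1)!/2$ and $S_N$.
\item[(iii)] Let $\Gamma\in\mathcal R$ and let $m_e$ be an equilibrium. For all small $\xi\neq0$, there are at least two circles of relative equilibria with generator $\xi$ near the orbit of $m_e$. If $\J(m_e)\neq0$, there are exactly two.
\end{description}
\end{corollary}

\proof The $S_N$ complex equilibria depend analytically on $\Gamma\in\mathcal R$. For each of them, lying in $M/SO(3)$ is a closed condition, and it is open by the real Implicit Function Theorem. This proves (i).

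For positive $\Gamma$, the function $h$ is proper and bounded below on $M/SO(3)$. This space fibers over $M_{0,N}$ with contractible fiber $PGL_2(\bC)/SO(3)$. The Poincar\'e polynomial of $M_{0,N}$ is $\prod_{k=2}^{N-2}(1+kt)$, so (ii) follows from the Morse inequalities.

Finally, the orbit of $m_e$ is a nondegenerate critical manifold of $h$. Lyapunov--Schmidt reduction identifies the nearby critical points of $h-\J^\xi$ with those of a function $h(m_e)-\J^\xi+O(|\xi|^2)$ on that orbit. This function is invariant under rotations about $\xi$, so it descends to a two--sphere, where it has at least two critical points. If $\J(m_e)\neq0$, it is, after rescaling, $C^2$--close to a height function, and it has exactly two.\qed

\section{Relative equilibria in the plane}
\label{plane}

Consider now $N\geq3$ vortices $z_i\in\bC$ with nonzero circulations. Assume that $\Gt\neq0$ and that $L=\sum_{i<j}\Gamma_i\Gamma_j\neq0$. A relative equilibrium rotating about the origin is a solution of
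\[
\lambda\bar z_i=\sum_{j\neq i}\frac{\Gamma_j}{z_i-z_j}.
\]
These equations imply $\lambda\sum\Gamma_i|z_i|^2=L$ and $\sum\Gamma_iz_i=0$.

Put $\langle z,w\rangle=\sum\Gamma_iz_iw_i$ and $V=\{z\mid\sum\Gamma_iz_i=0\}$, and let $U\subset\bP V$ consist of the configurations with distinct entries. On
\[
Y=\{(z,w)\in U\times U\mid\langle z,w\rangle\neq0\}
\]
define $\rho_{ij}=(z_i-z_j)(w_i-w_j)/\langle z,w\rangle$. The similarity classes of relative equilibria are the critical points of $\sum\Gamma_i\Gamma_j\log\rho_{ij}$ with $w=\bar z$. We call all the critical points on $Y$ {\bfi complex relative equilibria}.

For permutations $\sigma,\tau$ of $\{1,\dots,N\}$, let $A(\sigma,\tau)$ be the matrix with a row for each cycle $I$ of $\sigma$, a column for each cycle $K$ of $\tau$, and entries $\sum_{i\in I\cap K}\Gamma_i$. Fixed points count as cycles.

\begin{theorem}
The multiplicities of the isolated complex relative equilibria add up to at most
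\[
E(\Gamma)=\sum_{\sigma,\tau}\sgn(\sigma)\,\sgn(\tau)\,\rank A(\sigma,\tau).
\]
If the products $\Gamma_i\Gamma_j$ are linearly independent over $\bQ$, their total number, with multiplicities, is exactly $E(\Gamma)$.
\end{theorem}

\proof Identify $Y$ with the set of rank one tensors $z\otimes w$ with $\langle z,w\rangle=1$ and all $\rho_{ij}\neq0$. The $\rho_{ij}$ are linear coordinates of the symmetric part of the tensor. Symmetrization is a finite map on the cone of rank one tensors, because no nonzero rank one tensor is antisymmetric. Thus Lemma~\ref{count} applies. Since $\dim Y=2N-4$ is even, we need to show that $\chi(Y)=E(\Gamma)$.

Let $V^\sigma\subset V$ consist of the vectors that are constant on the cycles of $\sigma$. The indicator function of $U$ is $\sum_\sigma\sgn(\sigma)\mathbf 1_{\bP V^\sigma}$, because the stabilizer of a vector with two equal entries contains as many odd permutations as even ones.

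Suppose that the pairing of $V^\sigma$ with $V^\tau$ has rank $r$. The subset of $\bP V^\sigma\times\bP V^\tau$ on which it does not vanish fibers, with affine fibers, over the complement of the kernel in $\bP V^\sigma$. Its Euler characteristic is therefore $r$. The constant vectors form an orthogonal complement to $V$, so $r=\rank A(\sigma,\tau)-1$. Summing over $\sigma$ and $\tau$ and using $\sum\sgn(\sigma)=0$ gives the result.\qed

\begin{remark}
\normalfont
For generic $\Gamma$, the rank of $A(\sigma,\tau)$ is the largest number of indices that lie in distinct cycles of $\sigma$ and in distinct cycles of $\tau$. This gives $E=5$ for three vortices and $E=56$ for four. For four identical vortices, six of the $2\times2$ matrices lose rank and $E=50$.\ \ \ $\blacklozenge$
\end{remark}

\section{An example: identical vortices on the sphere}
\label{example}

For equal circulations, the equilibria on the sphere are the critical points of the logarithmic energy in Smale's seventh problem~\cite{Sm98}. Theorem~\ref{main} does not say whether $\Delta_N$ vanishes at this particular $\Gamma$, but the count with multiplicities can be tested explicitly. For a set $T$ of indices, write $\Gamma_T=\sum_{i\in T}\Gamma_i$, and let $L_T$ be the sum of $\Gamma_i\Gamma_j$ over the pairs $i<j$ in $T$.

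\begin{proposition}
Let $\Gamma$ be positive. Suppose that
\[
L_A+L_B\neq\Gamma_C\Gamma_D
\]
for every partition of the indices into sets $A,B,C,D$ with $|C|,|D|\geq2$, where $A$ and $B$ may be empty. Then the complex equilibria are finite in number, and their multiplicities add up to $S_N$.
\end{proposition}

\proof It suffices to show that the critical points of $\sum\alpha_{ij}\log\rho_{ij}$ stay in a compact subset of $X$ as $\alpha_{ij}\to\Gamma_i\Gamma_j$. The limiting critical set is then compact in an affine variety, hence finite, and Lemma~\ref{count} applied to nearby independent exponents gives the count.

Call the pairs $z_iz_j$, $w_iw_j$ and $z_iw_i$ {\em edges}. Our function is a sum of terms $\alpha_e\log(x_a-x_b)$ over the edges $e=ab$. At a critical point,
\begin{equation}\label{test}
\sum_{e=ab}\alpha_e\,\frac{v_a-v_b}{x_a-x_b}=0\qquad\text{for every }v\in\bC^{2N}.
\end{equation}
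Suppose that a sequence of critical points leaves every compact set. Fix $z_1,z_2,z_3$ and pass to a subsequence along which all $2N$ points converge. The two ends of some edge have the same limit. Let $K$ be the set of points with that limit. Its complement contains two of $z_1,z_2,z_3$, and hence an edge. After a dilation at an intermediate rate and a fixed M\"obius map, we may assume that $K$ converges to one finite point and its complement to another.

Put $i$ in $A$, $B$, $C$ or $D$ according as $K$ contains only $z_i$, only $w_i$, both, or neither. In~(\ref{test}), take $v_a=x_a-x_{a_0}$ on $K$, for some $a_0\in K$, and $v=0$ elsewhere. In the limit,
\[
0=L_{A\cup C}+L_{B\cup C}-\sum_{i\in C}\Gamma_i(\Gt-\Gamma_i)=L_A+L_B-\Gamma_C\Gamma_D .
\]

Suppose that $|C|\leq1$. If $|A\cup C|\geq2$, choose $i_0\in A\cup C$, taking it in $C$ if $C$ is not empty. Let $v=z_i-z_{i_0}$ at the points $z_i\in K$, and $v=0$ elsewhere. Then~(\ref{test}) gives $L_{A\cup C}=0$, which is false. In the same way $|B\cup C|\leq1$. The only edge in $K$ is then of the form $z_iw_i$, and the last display gives $\Gamma_i(\Gt-\Gamma_i)=0$, which is also false. Hence $|C|\geq2$. The same argument applied to the complement of $K$ gives $|D|\geq2$, contrary to the hypothesis.\qed

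For identical vortices the excluded relation is
\[
\binom{|A|}2+\binom{|B|}2=|C|\,|D|,\qquad |C|,|D|\geq2 .
\]
It forces $|A|+|B|\geq4$. If $N\leq8$, this leaves only $|C|=|D|=2$ and $|A|+|B|=4$, where the left side is $2$, $3$ or $6$ and the right side is $4$. Thus the logarithmic energy of at most eight points on the sphere has finitely many critical orbits. For $N=4$, the five solutions are the two labeled tetrahedra and the three labeled squares. For $N=7$ and $N=8$, which lie beyond the computations of~\cite{Arm}, the totals with multiplicities are $47\,064$ and $2\,289\,720$. For $N=9$ the relation has solutions, and the proposition gives no information.

\end{document}
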